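\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\nn}{\mathsf n}
\newcommand{\ou}{\overline u}
\newcommand{\oO}{\overline\Omega}
\newcommand{\cT}{\mathcal T}
\newcommand{\ee}{\mathrm e}
\newcommand{\step}[1]{\medskip\noindent\texttt{Step #1.}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}

\title{Analytic persistence and the quasianalytic threshold\\ in the inviscid inflow-outflow problem}
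\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the 2D incompressible Euler equations with prescribed normal velocity and incoming vorticity. For a constant flow through a periodic channel, Kukavica, O\.za\'nski, and Xu obtained global well-posedness in the Gevrey classes of exponent $s>1$. We prove it for $s=1$, and in fact for every regular Denjoy--Carleman class, on general bounded domains and with variable inflow. The radius of regularity decays at most double exponentially, and a flow past an obstacle shows that this rate is optimal. We also classify the problem in the channel when only the normal velocity is prescribed. Uniqueness holds exactly in the quasianalytic classes, and local existence for all data holds exactly in the analytic class and the strongly non-quasianalytic classes. Thus only the analytic class has both properties.
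\end{abstract}

\noindent{\em Keywords:} Euler equations, inflow-outflow problem, analyticity, Gevrey regularity, quasianalyticity

\section{Introduction}\label{sec_intro}
Let $\Omega$ be a smooth, bounded, connected domain in $\R^2$ or in $\T\times\R$, where $\T=\R/\mathbb Z$. This paper concerns the Euler equations
\begin{equation}\label{euler}
u_t+(u\cdot\nabla)u+\nabla p=0,\qquad \dv u=0,\qquad u(0)=u_0
\end{equation}
on $Q_T\coloneqq\oO\times[0,T]$, with a single-valued pressure and the inflow-outflow condition
\begin{equation}\label{bc}
u\cdot\nn=\ou\cdot\nn\qquad\text{on }\p\Omega .
\end{equation}
Here $\nn$ is the outward normal and $\ou$ is a given divergence-free field. The datum $u_0$ is always smooth, divergence-free, and consistent with \eqref{bc}. The vorticity $\omega=\p_1u_2-\p_2u_1$ solves
\begin{equation}\label{vort}
\omega_t+u\cdot\nabla\omega=0,
\end{equation}
so it is natural to prescribe it on the inflow part $S$ of the boundary,
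\begin{equation}\label{vbc}
\omega=\eta\qquad\text{on }S .
\end{equation}
The model case is the periodic channel,
\begin{equation}\label{channel}
\Omega=\T\times(0,1),\qquad \ou=(0,1),\qquad S=\{x_2=0\}.
\end{equation}

Global classical solutions of \eqref{euler}--\eqref{vbc} go back to Yudovich~\cite{Y}. See \cite{NS} for uniqueness with bounded vorticity and \cite{AKM,GKM} for three dimensions. For impermeable or periodic domains, the persistence of analytic and Gevrey regularity is well understood \cite{BBZ,KV1,KV2}, and in the plane the radius decays at most double exponentially. Besse and Frisch~\cite{BF} studied particle trajectories in impermeable domains in more general ultradifferentiable classes.

In the presence of inflow, Kukavica, O\.za\'nski, and Sammartino~\cite{KOS} found that \eqref{euler}--\eqref{bc} is locally well-posed in the analytic class \emph{without} \eqref{vbc}. They obtained global 2D solutions when $\ou$ decays very rapidly in time. The closest result to ours is the following.

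\begin{Theorem}[Kukavica, O\.za\'nski, and Xu {\cite[Theorem~1.2]{KOX}}]\label{T_KOX}
In the setting \eqref{channel}, let $\omega_0=\curl u_0$ and $\eta$ be Gevrey of exponent $s>1$ and compatible in the sense of \eqref{compat} below. Then \eqref{euler}--\eqref{vbc} has a unique global solution, and it is Gevrey of exponent $s$.
\end{Theorem}

Compatibility is not stated in \cite{KOX}, but the conclusion implies it, so it has to be assumed. It fails, for example, if $\omega_0=0$ and $\eta=t$. The proof in \cite{KOX} uses binomial sums which are unbounded at $s=1$. It gives a radius of the form $\exp(-C\int_0^tK^6)$, where $K\ge\|\omega\|_{H^2}$, and this is triple exponential when $K$ is double exponential. The authors deduce nonuniqueness for \eqref{euler}--\eqref{bc} in each Gevrey class, and they conclude that the normal velocity determines the solution only in the analytic class.

We remove the restrictions on the exponent, the domain, and the inflow velocity, and we obtain the optimal rate for the radius. We then find the exact thresholds for uniqueness and for existence when \eqref{vbc} is dropped.

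Throughout, $M_k=\mu_1\cdots\mu_k$, with $M_0=1$, is a \emph{regular} sequence, that is,
\begin{equation}\label{regular}
\mu_1=1,\qquad \mu_k/k\ \text{ is nondecreasing},\qquad \sup_k\mu_k^{1/k}<\infty .
\end{equation}
For $A\ge1$ we write $f\in C^M_A(X)$ if
\[
|D^\gamma f|\le A^{|\gamma|+1}M_{|\gamma|}\quad\text{on }X\quad\text{for all multiindices }\gamma,
\]
where time derivatives are included if $X$ has a time variable. The union over $A$ is the Denjoy--Carleman class $C^M(X)$. The last condition in \eqref{regular} makes it closed under differentiation. The class is \emph{analytic} if $\mu_k/k$ is bounded. It is \emph{quasianalytic} if $\sum1/\mu_k=\infty$, and \emph{strongly non-quasianalytic} if
\begin{equation}\label{snq}
\sum_{j\ge k}\frac1{\mu_j}\le\frac{Ck}{\mu_k},\qquad k\ge1 .
\end{equation}
The Gevrey classes correspond to $\mu_k=k^s$, and they satisfy \eqref{snq} for $s>1$.

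We assume that $\Omega$ is of class $C^M$. This means that there is $\rho\in C^M(\oO)$ with $\rho>0$ in $\Omega$, and $\rho=0$, $\nabla\rho\ne0$ on $\p\Omega$. In the channel one can take $\rho=x_2(1-x_2)$. We write $v^\perp=(-v_2,v_1)$ and $\cT\coloneqq\nabla^\perp\rho\cdot\nabla$. On $S\times[0,T]$ the symbol $D^\gamma$ stands for $\cT^{\gamma_1}\p_t^{\gamma_2}$.

With $\mathbb P$ denoting the Leray projection, \eqref{euler}--\eqref{bc} gives
\begin{equation}\label{leray}
u_t=\ou_t-\mathbb P(\omega u^\perp+\ou_t).
\end{equation}
Differentiating in time determines recursively, from $u_0$ and $\ou$ alone, the values $u^{[j]}$ that $\p_t^ju$ must take at $t=0$. We set $\omega^{[j]}\coloneqq\curl u^{[j]}$ and call the data \emph{compatible} if
\begin{equation}\label{compat}
\p_t^j\eta(\cdot,0)=\omega^{[j]}\quad\text{on }S,\qquad j\ge0 .
\end{equation}

\begin{Theorem}[Global well-posedness in $C^M$]\label{T_main}
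Let $T>0$ and $N\ge1$, and let $S$ be a (possibly empty) union of components of $\p\Omega$. Suppose that $\ou\in C^M_N(Q_T)$ satisfies
\begin{equation}\label{sign}
\ou\cdot\nn\le-1/N\quad\text{on }S,\qquad \ou\cdot\nn\ge0\quad\text{on }\p\Omega\setminus S,
\end{equation}
and that $|u_0|\le N$, $\omega_0\in C^M_N(\oO)$, and $\eta\in C^M_N(S\times[0,T])$. Then \eqref{euler}--\eqref{vbc} has a solution $u\in C^\infty(Q_T)$ if and only if \eqref{compat} holds. This solution is unique, and
\begin{equation}\label{main_bound}
u,\ \omega\in C^M_L(Q_T),\qquad L=\exp\exp\bigl(C(1+T)\bigr),
\end{equation}
where $C$ depends only on $\Omega$, $\rho$, $M$, and $N$.
\end{Theorem}

Since $T$ is arbitrary, the solution is global. The choice $M_k=k!^s$ covers all $s\ge1$.

Condition \eqref{sign} allows rigid walls and degenerate outflow. The requirement that the inflow occupy whole components cannot be dropped. Indeed, suppose that $\ou\cdot\nn<0$ on a part, but not all, of $\Gamma\times(0,T)$ for some component $\Gamma$, and prescribe $\omega=\eta(t)$ on that part. At a relative boundary point $(x_0,t_0)$ of that part, a $C^1$ vorticity satisfies $\cT\omega=0$, while $u\cdot\nn=0$. Then \eqref{vort} forces $\eta'(t_0)=0$. This can be violated by compatible Gevrey data, with $\omega_0=0$ and $\eta$ vanishing near $t=0$.

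The rate in \eqref{main_bound} is attained already by the first derivative of $\omega$.

\begin{Theorem}[Optimality of the rate]\label{T_sharp}
Let $\Omega$ be the channel with the closed disc of center $(0,\frac12)$ and radius $\frac14$ removed. Prescribe $u_2=1$ on the two walls, $u\cdot\nn=0$ on the circle, and $\eta=0$. In every non-quasianalytic class there are compatible data, with $\|\omega_0\|_{L^\infty}$ arbitrarily small, such that
\[
\|\nabla\omega(t)\|_{L^\infty}\ge c\exp(\ee^{ct}),\qquad t\ge0,
\]
for some $c>0$.
\end{Theorem}

The proof adapts the mechanism of Kiselev and \v Sver\'ak~\cite{KS}. With $\ou=0$ it works for analytic data too (Remark~\ref{R_an}), so the double exponential in \eqref{main_bound} is needed for every $M$. These examples use a rigid wall. We do not know whether the rate is attained in the channel without an obstacle; see \cite{CZ} for the related problem of growth away from walls.

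We now drop \eqref{vbc}. By a \emph{$C^M$ solution} on $[0,T]$ we mean a solution $u\in C^1(Q_T)$ of \eqref{euler}--\eqref{bc} such that $u(t)\in C^M_A(\oO)$ for some $A$ and all $t\in[0,T]$.

\begin{Theorem}[Only the normal velocity prescribed]\label{T_class}
Consider \eqref{euler}--\eqref{bc} in the setting \eqref{channel}.
\begin{enumerate}
\item[(i)] If the class is quasianalytic, then each $u_0$ has at most one $C^M$ solution. Otherwise, each $u_0$ that has one $C^M$ solution has a continuum of them, pairwise distinct at every $t>0$.
\item[(ii)] Every $u_0\in C^M(\oO)$ has a $C^M$ solution for some $T>0$ if and only if the class is analytic or strongly non-quasianalytic.
\item[(iii)] Every $u_0\in C^M(\oO)$ has a global $C^M$ solution if and only if the class is strongly non-quasianalytic.
\end{enumerate}
In particular, the problem is locally uniquely solvable for all data in $C^M$ if and only if the class is analytic.
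\end{Theorem}

Thus the characterization of analyticity proposed in \cite{KOX} is true for existence and uniqueness together, but not for uniqueness alone. For instance, if $\mu_k=k\log^\beta(k+\ee-1)$, then uniqueness holds and existence fails for $0<\beta\le1$, and both fail for $\beta>1$. We prove (i) and the ``if'' parts of (ii) and (iii) for all $\Omega$ and $\ou$ as in Theorem~\ref{T_main} with $S\neq\emptyset$. The uniqueness assertion does not even need \eqref{sign}.

We also obtain a necessary and sufficient condition for continuing the solutions of \cite{KOS}.

\begin{Corollary}[Lifespan of analytic solutions]\label{cor}
Let $\Omega$ be analytic, and let $\ou$ be analytic on $Q_T$ and satisfy \eqref{sign}. An analytic solution of \eqref{euler}--\eqref{bc} on $[0,T_0]$, where $0<T_0<T$, extends to an analytic solution on $[0,T]$ if and only if $\omega|_S$ extends analytically to $S\times[0,T]$.
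\end{Corollary}

Necessity holds because the solution is also analytic in time (see the beginning of Section~\ref{sec_class}). For sufficiency, use the extension as $\eta$ in Theorem~\ref{T_main}.

\section{Proof of Theorem~\ref{T_main}}\label{sec_proof}
The necessity of \eqref{compat} is clear. We prove the rest using several estimates that are established in Sections~\ref{sec_vel}--\ref{sec_nonlin}. We write $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. Unless stated otherwise, constants depend only on $\Omega$, $\rho$, $M$, and $N$. In particular, they do not depend on $T$, on the order $k$, or on the parameters $\sigma,\epsilon,\delta$ below.

\step1 We introduce the vector fields and the coefficients.

\smallskip
For $\sigma,\epsilon\in(0,1]$ let
\[
Z_0=\sigma\p_t,\quad Z_1=\cT,\quad Z_2=\rho\,\p_1,\quad Z_3=\rho\,\p_2,\quad Z_4=\epsilon\p_1,\quad Z_5=\epsilon\p_2 .
\]
For a word $\alpha\in\{0,\dots,5\}^k$ we set $|\alpha|=k$ and $Z^\alpha=Z_{\alpha_1}\cdots Z_{\alpha_k}$. We call $\alpha$ \emph{tangential} if it contains neither $4$ nor $5$. Global tangential fields were used to prove analyticity in \cite{Ko,CKV}, and small weights on normal derivatives appear in \cite{KV1,KOS,KOX}. We identify a spatial vector field $X$ with $X\cdot\nabla$ and put $\ad^\alpha X=[Z_{\alpha_1},[\dots,[Z_{\alpha_k},X]\dots]]$. This is again a spatial field. Define
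\begin{align*}
a_k&\coloneqq\max_{|\alpha|=k}\frac{\|Z^\alpha\omega\|_{L^\infty(S)}}{M_k},&
b_k&\coloneqq\max_{|\alpha|=k}\frac{\|Z^\alpha\omega\|_\infty}{M_k},\\
c_k&\coloneqq\max_{|\alpha|=k}\frac{\|Z^\alpha u\|_{W^{1,4}}}{M_k},&
d_k&\coloneqq\max_{|\alpha|=k}\frac{\|\ad^\alpha u\|_\infty}{M_k},
\end{align*}
and $y_k\coloneqq b_k+c_k+d_k$. The lower order terms are collected in
\begin{equation}\label{ell}
\ell_k\coloneqq R^k+\sum_{j=1}^kR^jy_{k-j}+\sum_{j=0}^{k-1}y_jy_{k-1-j},\qquad k\ge1,
\end{equation}
where $R$ is the constant fixed in \eqref{R_def}.

\step2 We estimate the velocity by the vorticity.

\smallskip
We say that a smooth $u$ is a \emph{formal solution at time $t$} if $\dv u=0$, \eqref{bc}, \eqref{leray}, and all their time derivatives hold at that time. The same is then true of \eqref{vort}. In Section~\ref{sec_vel} we find a constant $\epsilon_0\in(0,1]$ such that, for such $u$ and $t$ and for $\epsilon\le\epsilon_0$,
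\begin{equation}\label{vel}
y_k\le C(b_k+\ell_k),\qquad d_k\le\delta b_k+C\delta^{-1}\ell_k,\qquad k\ge1,\quad\delta\in(0,1].
\end{equation}
We also deduce there that regularity in space implies regularity in time.

\begin{Proposition}\label{P_time}
Let $u$ be a formal solution at time $t$, with $|u(t)|\le A$ and $\omega(t)\in C^M_A(\oO)$. Then, at time $t$, all space-time derivatives satisfy $|D^\gamma u|+|D^\gamma\omega|\le (A')^{|\gamma|+1}M_{|\gamma|}$, where $A'=A'(A,\Omega,\rho,M,N)$.
\end{Proposition}

Neither \eqref{vel} nor Proposition~\ref{P_time} uses \eqref{sign}.

\step3 We construct a smooth solution.

\smallskip
Section~\ref{sec_smooth} contains the proof of the following statement.

\begin{Proposition}\label{P_smooth}
Under the assumptions of Theorem~\ref{T_main} and \eqref{compat}, there is a unique smooth solution. It satisfies $\|u\|_{C^1(Q_T)}\le K$ and $\|\omega\|_{C^1(Q_T)}\le\ee^K$, where $K=C\ee^{CT}\ge1$.
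\end{Proposition}

For the rest of this section $u$ is this solution, and we fix
\begin{equation}\label{eps}
\sigma=1,\qquad\epsilon=\min\{\epsilon_0,(6C_1K)^{-1}\},
\end{equation}
where $C_1$ is the constant in \eqref{normal}. We replace $a_k,b_k,c_k,d_k$ by their suprema over $[0,t]$, which preserves \eqref{vel}. By Proposition~\ref{P_smooth} and \eqref{vel} with $k=1$,
\begin{equation}\label{low}
d_1\le CK,\qquad K,\ y_0,\ y_1\le B\coloneqq\ee^{CK}.
\end{equation}
By Proposition~\ref{P_time} at $t=0$ and Lemma~\ref{L_iter}, there is a constant $R_1\ge R$ with $b_k(0)\le R_1^k$ for $k\ge1$.

\step4 We integrate along trajectories.

\smallskip
Let $|\alpha|=k\ge1$ and apply $Z^\alpha$ to \eqref{vort}. By the commutation formula \eqref{comm}, the inequality \eqref{M2}, and $|\nabla f|\le\epsilon^{-1}(|Z_4f|+|Z_5f|)$,
\begin{equation}\label{F}
|(\p_t+u\cdot\nabla)Z^\alpha\omega|\le\frac{2M_k}\epsilon F_k,\qquad
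F_k\coloneqq\sum_{j=1}^k(k-j+1)\,d_j\,b_{k-j+1}.
\end{equation}
The maximum principle \eqref{maxp} gives $b_k(t)\le R_1^k+a_k(t)+CK\int_0^tF_k$. In Section~\ref{sec_bdry} we show that
\begin{equation}\label{bdry}
a_k\le\tfrac12b_k+C\bigl(\ell_k+k^{-1}F_{k-1}\bigr),\qquad k\ge2 .
\end{equation}
Since $b_k$ is finite, it follows that
\begin{equation}\label{b_ineq}
b_k(t)\le C\bigl(R_1^k+\ell_k(t)+k^{-1}F_{k-1}(t)\bigr)+CK\int_0^tF_k,\qquad k\ge2 .
\end{equation}

\step5 We bound the nonlinear terms.

\smallskip
Let $k\ge2$ and $\Lambda\ge2R_1$, and suppose that at a given time
\begin{equation}\label{IH}
y_j\le j^{-2}\Lambda^{j-3/2}
\end{equation}
for $2\le j<k$. In Section~\ref{sec_nonlin} we show that, at that time,
\begin{equation}\label{NL}
R_1^k+\ell_k+k^{-1}F_{k-1}\le CB^2k^{-2}\Lambda^{k-2},\qquad
F_k\le Ck\bigl(Kb_k+B^4k^{-2}\Lambda^{k-2}\bigr).
\end{equation}
The classical weight $j^{-2}$ makes the convolution sums converge, so we need no gain from $s>1$. Moreover, the top order term $b_k$ is multiplied only by $K$, and not by the much larger $B$. This is what gives the double exponential rate.

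\step6 We close the induction.

\smallskip
Let $\Lambda(t)=\Lambda_0\ee^{\lambda t}$, where $\Lambda_0\ge2R_1$ and $\lambda\ge1$ are to be chosen independently of $k$. Let $k\ge2$, and assume \eqref{IH} on $[0,T]$ for $2\le j<k$. Set
\[
h\coloneqq\sup_{t\in[0,T]}k^2\Lambda(t)^{3/2-k}b_k(t)<\infty .
\]
We insert \eqref{NL} into \eqref{b_ineq} and use
\[
\Lambda^{k-2}\le\Lambda_0^{-1/2}\Lambda^{k-3/2},\qquad k\int_0^t\Lambda^{k-3/2}\le\frac4\lambda\Lambda(t)^{k-3/2}.
\]
This gives $h\le C_2K^2\lambda^{-1}h+C_2B^5\Lambda_0^{-1/2}$ with a constant $C_2\ge1$. Choose $\lambda=2C_2K^2$. Then $h\le2C_2B^5\Lambda_0^{-1/2}$, and \eqref{vel} and \eqref{NL} yield
\[
y_k\le C_3B^5\Lambda_0^{-1/2}\,k^{-2}\Lambda^{k-3/2}.
\]
With $\Lambda_0=\max\{2R_1,C_3^2B^{10}\}$ we obtain \eqref{IH} for $j=k$, and hence for all $j\ge2$.

Finally, a space-time derivative $D^\gamma$ of order $k$ equals $\epsilon^{-m}Z^\alpha$ for some $m\le k$ and $|\alpha|=k$. Since $W^{1,4}\subset L^\infty$, we get
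\[
|D^\gamma u|+|D^\gamma\omega|\le CB\,(\Lambda(T)/\epsilon)^kM_k\qquad\text{on }Q_T .
\]
Here $\Lambda(T)/\epsilon\le CKB^{10}\ee^{CK^2T}\le\exp\exp(C(1+T))$, which proves \eqref{main_bound}.\qed

\medskip
Section~\ref{sec_prelim} collects the algebraic and elliptic tools, and Sections~\ref{sec_vel}--\ref{sec_nonlin} verify the claims made above. Theorems~\ref{T_sharp} and~\ref{T_class} are proved in Sections~\ref{sec_sharp} and~\ref{sec_class}.

\section{Preliminaries}\label{sec_prelim}
By \eqref{regular}, $m_k\coloneqq M_k/k!$ is nondecreasing and log-convex, with $m_0=m_1=1$. Hence $m_jm_l\le m_{j+l}$, and $m_jm_l\le m_{j+l-1}$ if $j,l\ge1$. Therefore $kM_{k-1}\le M_k$ and
\begin{align}
\binom kjM_jM_{k-j}&\le M_k,&&0\le j\le k,\label{M1}\\
\binom kjM_jM_{k-j+1}&\le(k-j+1)M_k,&&1\le j\le k.\label{M2}
\end{align}
Splitting the sum at $j=k/2$ shows that
\begin{equation}\label{conv}
\sum_{j=0}^k\frac{2^{-j}+(j+1)^{-2}}{(k-j+1)^2}\le\frac C{(k+1)^2}.
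\end{equation}

\begin{Lemma}[Products of first order operators]\label{L_iter}
Let $P_1,\dots,P_k$ be first order differential operators in $(x,t)$ acting on $\R$- or $\R^2$-valued functions. Suppose that, at some point, $f$ and all the coefficients obey the bounds defining $C^M_A$. Then $|P_1\cdots P_kf|\le C(A)^{k+1}M_k$ at that point.
\end{Lemma}

\begin{proof}
Expand by the Leibniz rule. Each term is a product of derivatives whose orders $j_0,\dots,j_k$ add up to at most $k$, and $m_{j_0}\cdots m_{j_k}\le m_k$. Thus the sum is at most $m_k$ times the value at the origin of the same expression, with every coefficient and every component of $f$ replaced by $A/(1-A(x_1+x_2+t))$. Cauchy's estimate on $k+1$ nested polydiscs bounds that value by $C(A)^{k+1}k^k$, and $k^k\le\ee^kk!$.
\end{proof}

Each map $X\mapsto[Z_i,X]$ is a first order operator on the components of $X$, with coefficients bounded in $C^M$ uniformly in $\sigma$ and $\epsilon$. Since $M_{j+1}\le C^{j+1}M_j$, Lemma~\ref{L_iter} provides a constant $R\ge N^2$ such that
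\begin{equation}\label{R_def}
\|\ad^\beta\p_i\|_{C^1(\oO)}+\|Z^\beta\nabla\rho\|_{C^1(\oO)}+\|Z^\beta\ou\|_{C^1(\oO)}+\|Z^\beta(\ou\cdot\nabla\rho)\|_{C^1(\oO)}\le R^jM_j,\qquad|\beta|=j\ge1 .
\end{equation}
For $I\subset\{1,\dots,|\alpha|\}$, let $\alpha_I$ be the corresponding subword. Induction on $|\alpha|$ gives
\begin{equation}\label{comm}
Z^\alpha(X\cdot\nabla f)=\sum_I(\ad^{\alpha_I}X)\cdot\nabla Z^{\alpha_{I^c}}f,\qquad
\ad^\alpha(fX)=\sum_I(Z^{\alpha_{I^c}}f)\,\ad^{\alpha_I}X,
\end{equation}
and likewise $Z^\alpha(fg)=\sum_IZ^{\alpha_I}f\,Z^{\alpha_{I^c}}g$.

\begin{Lemma}[Moving a letter to the front]\label{L_move}
Let $\|\cdot\|$ be the norm of $L^\infty$ or $W^{1,4}$, and let $f_j=\max_{|\beta|=j}\|Z^\beta f\|/M_j$. Suppose that $|\alpha|=k$ and that $Z^{\alpha'}$ is obtained from $Z^\alpha$ by deleting one factor $\epsilon\p_i$. Then
\[
\|Z^\alpha f-\epsilon\p_iZ^{\alpha'}f\|\le CM_k\sum_{j=1}^{k-1}R^jf_{k-j}.
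\]
\end{Lemma}

\begin{proof}
Apply \eqref{comm} with $X=\epsilon\p_i$ to the letters to the left of the deleted factor. If $|I|=j\ge1$, then $\epsilon\ad^{\alpha_I}\p_i$ is a combination of $Z_4$ and $Z_5$ whose coefficients have $C^1$ norm at most $R^jM_j$. The corresponding term is thus at most $CR^jM_jM_{k-j}f_{k-j}$. There are at most $\binom kj$ such terms, and \eqref{M1} applies.
\end{proof}

We also need some standard elliptic facts. They hold on the cylinder as in the plane, since $\exp(2\pi i(x_1+ix_2))$ maps $\Omega$ conformally onto a smooth bounded planar domain. The projection $\mathbb P$ is bounded on $W^{k,4}$ for $k\ge0$. Let $\Gamma_0,\dots,\Gamma_J$ be the components of $\p\Omega$. For $1\le j\le J$, let $h_j$ be the harmonic function equal to $1$ on $\Gamma_j$ and to $0$ on the other components. The fields $\nabla^\perp h_j$ form a basis of the tangent fields with zero divergence and curl. A curl-free field is a gradient exactly when its circulations along $\Gamma_1,\dots,\Gamma_J$ vanish.

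Let $\Delta_D^{-1}$ be the inverse Dirichlet Laplacian. Any field $V$ is the sum of a gradient solving a Neumann problem, of $\nabla^\perp\Delta_D^{-1}\curl V$, and of a combination of the $\nabla^\perp h_j$. The $W^{2,4}$ estimates for the Laplacian therefore give
\begin{equation}\label{divcurl}
\|V\|_{W^{1,4}}\le C\bigl(\|\dv V\|_4+\|\curl V\|_4+\|V\cdot\nn\|_{W^{3/4,4}(\p\Omega)}+\|V\|_4\bigr).
\end{equation}
Finally,
\begin{equation}\label{log}
\|\nabla^2\Delta_D^{-1}f\|_\infty+\|\nabla\Delta_D^{-1}\nabla f\|_\infty\le C(1+\|f\|_\infty)\log(2+\|\nabla f\|_\infty).
\end{equation}
The bound on the first term is classical; see \cite[Section~2]{KS}. For the second, recall that the Green function satisfies $|\nabla_xG|\le C|x-y|^{-1}$ and $|\nabla_x\nabla_yG|\le C|x-y|^{-2}$, and that $\nabla_xG=0$ for $y\in\p\Omega$. Split $\int\nabla_xG\,\p_if\,dy$ at $|x-y|=r$ and integrate by parts in the outer region. This gives the bound $Cr\|\nabla f\|_\infty+C\|f\|_\infty\log(1/r)$, and we take $r=(4+\|\nabla f\|_\infty)^{-1}$.

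\section{Velocity estimates}\label{sec_vel}
\begin{proof}[Proof of \eqref{vel}]
Let $|\alpha|=k\ge1$. We first show that
\begin{equation}\label{L4}
\|Z^\alpha u\|_4\le CM_k\ell_k .
\end{equation}
Since $Z_0$ commutes with the other fields, a word containing a spatial letter may be assumed to begin with one. Then $\|Z^\alpha u\|_4\le CM_{k-1}c_{k-1}$. Otherwise \eqref{leray} gives
\[
Z_0^ku=Z_0^k\ou-\mathbb P\bigl(\sigma Z_0^{k-1}(\omega u^\perp)+Z_0^k\ou\bigr).
\]
By \eqref{M1} and \eqref{R_def}, the $L^4$ norm of the right side is at most $CR^kM_k+CM_{k-1}\sum_{j=0}^{k-1}b_jc_{k-1-j}$. This proves \eqref{L4}.

Next, let $\alpha$ be tangential and set $V=Z^\alpha u$. By \eqref{comm} with $X=\p_i$, \eqref{R_def}, and \eqref{M1},
\[
\|\p_iV-Z^\alpha\p_iu\|_4\le CM_k\sum_{j=1}^kR^jc_{k-j}.
\]
Hence $\|\dv V\|_4+\|\curl V\|_4\le CM_k(b_k+\ell_k)$. Applying $Z^\alpha$ to the boundary condition $(u-\ou)\cdot\nabla\rho=0$, we get
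\[
V\cdot\nabla\rho=Z^\alpha(\ou\cdot\nabla\rho)-\sum_{I\ne\emptyset}Z^{\alpha_I}\nabla\rho\cdot Z^{\alpha_{I^c}}u\qquad\text{on }\p\Omega .
\]
The right side has $W^{1,4}(\Omega)$ norm at most $CM_k\ell_k$. The trace theorem, \eqref{divcurl}, and \eqref{L4} yield
\begin{equation}\label{tang}
\|Z^\alpha u\|_{W^{1,4}}\le CM_k(b_k+\ell_k).
\end{equation}

Now let $\alpha$ be nontangential. Take $\alpha'$ as in Lemma~\ref{L_move} and set $V=Z^{\alpha'}u$, so that
\[
\|Z^\alpha u\|_{W^{1,4}}\le\epsilon\|\nabla V\|_{W^{1,4}}+CM_k\ell_k .
\]
At each point of $\oO$, the linear map $\nabla V\mapsto(\dv V,\curl V,Z_1V,Z_2V,Z_3V)$ is injective. In $\Omega$ this holds because $\rho>0$. On $\p\Omega$ it holds because a symmetric trace-free $2\times2$ matrix with a nontrivial kernel is zero. The map therefore has a left inverse which is smooth on $\oO$, and
\[
\epsilon\|\nabla V\|_{W^{1,4}}\le C\epsilon M_kc_k+C\epsilon\bigl(\|\dv V\|_{W^{1,4}}+\|\curl V\|_{W^{1,4}}\bigr).
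\]
We apply Lemma~\ref{L_move} to $Z^{\alpha'}\epsilon\p_iu$. It bounds the last term by $C\epsilon\|Z^{\alpha'}\omega\|_{W^{1,4}}+CM_k\ell_k$, which is at most $CM_k(b_k+\ell_k)$. Together with \eqref{tang}, this gives $c_k\le C\epsilon c_k+C(b_k+\ell_k)$. Hence $c_k\le C(b_k+\ell_k)$ if $\epsilon_0$ is small.

Finally, the second identity in \eqref{comm}, applied to $u=u_1\p_1+u_2\p_2$, gives
\[
\|\ad^\alpha u\|_\infty\le\|Z^\alpha u\|_\infty+CM_k\ell_k .
\]
By the Gagliardo--Nirenberg inequality $\|V\|_\infty\le C\|V\|_4^{1/2}\|V\|_{W^{1,4}}^{1/2}$ and \eqref{L4}, we obtain $d_k\le C\ell_k^{1/2}(b_k+\ell_k)^{1/2}$. Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_time}]
In this proof constants may also depend on $A$. Take $\epsilon=\epsilon_0$. By \eqref{divcurl}, $y_0\le C$. Let $|\alpha|=k\ge1$. If $Z^\alpha$ does not contain $Z_0$, then $|Z^\alpha\omega|\le A_1^kM_k$ for a constant $A_1\ge R$, by Lemma~\ref{L_iter}. Otherwise $Z^\alpha\omega=-\sigma Z^{\alpha'}(u\cdot\nabla\omega)$ with $|\alpha'|=k-1$. Thus \eqref{comm} and \eqref{M1} give
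\[
b_k\le A_1^k+C\sigma\sum_{j=0}^{k-1}d_jb_{k-j}.
\]
Since $d_0\le A$, we can fix $\sigma$, independently of $k$, so that the term $j=0$ is absorbed. By \eqref{vel},
\begin{equation}\label{rec}
y_k\le C\Bigl(A_1^k+\ell_k+\sum_{j=1}^{k-1}y_jy_{k-j}\Bigr).
\end{equation}
Let $\Lambda\ge2A_1$, and suppose that $y_j\le j^{-2}\Lambda^{j-1/2}$ for $1\le j<k$. Then $y_j\le C(j+1)^{-2}\Lambda^j$ for $0\le j<k$. Also $R^j\le A_1^j\le C2^{-j}\Lambda^{j-1}$ for $j\ge1$. By \eqref{conv}, each of the three terms in \eqref{rec} is at most $Ck^{-2}\Lambda^{k-1}$. So $y_k\le k^{-2}\Lambda^{k-1/2}$ if $\Lambda$ is a large enough constant, and by induction this holds for all $k\ge1$. The claim follows because $\sigma$ and $\epsilon$ are fixed.
\end{proof}

\section{Global existence of smooth solutions}\label{sec_smooth}
We now prove Proposition~\ref{P_smooth}. The scheme is the usual one (compare \cite{Y,KOX}), but we start it so that every iterate is compatible.

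\step1 We recover the velocity from the vorticity.

\smallskip
For a solution of \eqref{euler}--\eqref{bc}, the field $u_t+\omega u^\perp$ is a gradient. Hence
\begin{equation}\label{circ}
\oint_{\Gamma_j}u\cdot\nn^\perp=\oint_{\Gamma_j}u_0\cdot\nn^\perp-\int_0^t\oint_{\Gamma_j}\omega\,\ou\cdot\nn,\qquad1\le j\le J .
\end{equation}
Given any smooth $\omega$, let $u[\omega]$ be the unique divergence-free field with curl $\omega$ that satisfies \eqref{bc} and \eqref{circ}. With $\widetilde\omega=\omega-\curl\ou$, it is given by
\begin{equation}\label{BS}
u[\omega]=\ou+\nabla^\perp\Delta_D^{-1}\widetilde\omega+\sum_iq_i\nabla^\perp h_i,\qquad
\sum_iq_i\int_\Omega\nabla h_i\cdot\nabla h_j=\oint_{\Gamma_j}(u-\ou)\cdot\nn^\perp-\int_\Omega h_j\widetilde\omega,
\end{equation}
where the circulations are taken from \eqref{circ}. If $\omega$ solves \eqref{vort} with $u=u[\omega]$, then $u_t+\omega u^\perp$ has zero curl and zero circulations, so $u$ solves the Euler equations. The $W^{k,4}$ elliptic estimates and the Sobolev embedding give, for $t\le T$,
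\begin{equation}\label{BS1}
\|u[\omega]\|_{C^k(Q_t)}\le C_{k,T}(1+\|\omega\|_{C^k(Q_t)}),\qquad
\|u[\omega]-u[\omega']\|_{C^0(Q_t)}\le C_T\|\omega-\omega'\|_{C^0(Q_t)}.
\end{equation}
If $|\omega|\le N$ on $Q_t$, then \eqref{BS} and \eqref{log} give, at time $t$,
\begin{equation}\label{BS2}
\|u[\omega]\|_\infty\le C(1+t),\qquad\|\nabla u[\omega]\|_\infty\le C(1+t)+C\log(2+\|\nabla\omega\|_\infty).
\end{equation}

\step2 We discuss the linear transport problem.

\smallskip
Let $v$ be smooth on $Q_T$ with $v\cdot\nn=\ou\cdot\nn$, and extend $v$ and $\rho$ smoothly to a neighborhood of $Q_T$. By \eqref{sign}, $v\cdot\nabla\rho\le C_v|\rho|$ near $\p\Omega\setminus S$ for $t\in[0,T]$. So a backward trajectory cannot leave $\oO$ there. It stays in $\oO$ until it reaches $t=0$ or meets $S$ transversally. Consequently, every smooth $f$ satisfies
\begin{equation}\label{maxp}
\|f\|_{L^\infty(Q_t)}\le\max\bigl\{\|f(0)\|_\infty,\|f\|_{L^\infty(S\times[0,t])}\bigr\}+\int_0^t\|f_t+v\cdot\nabla f\|_\infty .
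\end{equation}
Solving for the normal derivative, we also have
\begin{equation}\label{normal}
|\nabla f|\le C_1\bigl(|f_t+v\cdot\nabla f|+|f_t|+(1+|v|)|\cT f|\bigr)\qquad\text{on }S .
\end{equation}

Consider the transport equation with zero initial datum. Suppose that the source and the datum on $S$ are smooth and vanish to infinite order at $t=0$. Then the solution given by characteristics has the same two properties. Indeed, the extensions of the data by zero to $t<0$ are smooth, and the time at which a trajectory meets $S$ is smooth by transversality.

\step3 We iterate.

\smallskip
By Borel's lemma, there is a smooth $\omega^{(0)}$ with $\p_t^j\omega^{(0)}(0)=\omega^{[j]}$ for all $j$. Given a smooth $\omega^{(n)}$ with these time derivatives at $t=0$, set $u^{(n)}=u[\omega^{(n)}]$ and solve
\[
(\p_t+u^{(n)}\cdot\nabla)\omega^{(n+1)}=0,\qquad\omega^{(n+1)}(0)=\omega_0,\qquad\omega^{(n+1)}|_S=\eta .
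\]
The fields $\p_t^ju^{(n)}(0)$ and $u^{[j]}$ have the same divergence, curl, normal component, and circulations, so they coincide. Together with \eqref{compat}, this shows that $\omega^{(n+1)}-\omega^{(0)}$ solves a problem of the kind considered in Step~2. Hence $\omega^{(n+1)}$ is smooth and has the same time derivatives at $t=0$. By \eqref{maxp}, $|\omega^{(n)}|\le N$ for $n\ge1$.

Let $G_n(t)=\log(2+\|\nabla\omega^{(n)}\|_{L^\infty(Q_t)})$ and $n\ge1$. By \eqref{normal} and \eqref{BS2}, $|\nabla\omega^{(n+1)}|\le C(1+t)$ on $S$. We differentiate the equation and use \eqref{maxp}, Gronwall's inequality, and \eqref{BS2} to obtain
\begin{equation}\label{G}
G_{n+1}(t)\le C(1+t)^2+C\int_0^tG_n .
\end{equation}
Gronwall's inequality for $\max_{1\le m\le n}G_m$ bounds $G_n(T)$ uniformly in $n$. By the equation, $\omega^{(n)}$ is then bounded in $C^1(Q_T)$.

Let $k\ge2$, assume that $\omega^{(n)}$ is bounded in $C^{k-1}(Q_T)$, and put $X_n(t)=\|\omega^{(n)}\|_{C^k(Q_t)}$. The derivatives of $\omega^{(n+1)}$ of order $k$ do not depend on $n$ at $t=0$. On $S$, repeatedly solving for the normal derivative expresses them through $\eta$ and derivatives of $u^{(n)}$ of order at most $k-1$. So they are bounded there by \eqref{BS1}. For $|\gamma|=k$, each term of $[D^\gamma,u^{(n)}\cdot\nabla]\omega^{(n+1)}$ has at most one factor of order $k$. Therefore
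\[
X_{n+1}(t)\le C'+C'\int_0^t(X_n+X_{n+1}),
\]
with $C'$ independent of $n$. As before, $X_n(T)$ is bounded.

The difference $\omega^{(n+1)}-\omega^{(n)}$, where $n\ge1$, has zero initial and boundary data. By \eqref{maxp} and \eqref{BS1},
\[
\|\omega^{(n+1)}-\omega^{(n)}\|_{C^0(Q_t)}\le C'\int_0^t\|\omega^{(n)}-\omega^{(n-1)}\|_{C^0(Q_s)}\,ds .
\]
Thus $\omega^{(n)}$ converges uniformly, and by interpolation in every $C^k(Q_T)$, to a solution. The same estimate, applied to two solutions, proves uniqueness.

\step4 We prove the quantitative bounds.

\smallskip
The solution satisfies \eqref{G} without the indices. Hence $\log(2+\|\nabla\omega(t)\|_\infty)\le C\ee^{Ct}$. Then \eqref{BS2} and \eqref{vort} bound $u$, $\nabla u$, and $\omega_t$ as claimed. For $u_t$, we differentiate \eqref{BS} and use $\omega_t=-\dv(\omega u)$. An integration by parts gives $|\dot q_i|\le C(1+t)$, and \eqref{log} gives
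\[
\|u_t\|_\infty\le C(1+t)\log(2+\|\nabla(\omega u)\|_\infty)\le C\ee^{Ct}.
\]
This completes the proof.\qed

\section{The boundary coefficients}\label{sec_bdry}
We prove \eqref{bdry}. Let $|\alpha|=k\ge2$. If $\alpha$ is tangential, then $Z^\alpha\omega|_S$ depends only on $\eta$. It vanishes if $Z_2$ or $Z_3$ occurs, and it equals $\cT^j\p_t^{k-j}\eta$ for some $j$ otherwise. In both cases it is bounded by $N^{k+1}M_k\le M_k\ell_k$.

If $\alpha$ is nontangential, let $f=Z^{\alpha'}\omega$, with $\alpha'$ as in Lemma~\ref{L_move}. That lemma, \eqref{normal}, and \eqref{F} give, on $S$,
\begin{align*}
|Z^\alpha\omega|&\le C_1\epsilon\bigl(|f_t+u\cdot\nabla f|+|Z_0f|+2K|Z_1f|\bigr)+CM_k\ell_k\\
&\le2C_1M_{k-1}F_{k-1}+3C_1\epsilon KM_kb_k+CM_k\ell_k .
\end{align*}
Since $kM_{k-1}\le M_k$, and $3C_1\epsilon K\le\frac12$ by \eqref{eps}, we obtain \eqref{bdry}.\qed

\section{The nonlinear terms}\label{sec_nonlin}
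We prove \eqref{NL}. By \eqref{low} and \eqref{IH},
\begin{equation}\label{yj}
y_j\le4B(j+1)^{-2}\Lambda^{(j-1)_+},\qquad0\le j<k .
\end{equation}
Since $\Lambda\ge2R_1$ and $k\ge2$, we have $R_1^j\Lambda^{(k-j-1)_+}\le C2^{-j}\Lambda^{k-2}$ for $1\le j\le k$. Recalling that $R\le R_1$, we get from \eqref{conv}
\[
R_1^k+\sum_{j=1}^kR^jy_{k-j}\le CBk^{-2}\Lambda^{k-2}.
\]
Next, $k^{-1}F_{k-1}\le\sum_{j=1}^{k-1}y_jy_{k-j}$. In this sum and in the last sum of \eqref{ell}, the power of $\Lambda$ given by \eqref{yj} is at most $k-2$. By \eqref{conv}, both sums are at most $CB^2k^{-2}\Lambda^{k-2}$. This proves the first inequality in \eqref{NL}.

We split $F_k$ into three parts. By \eqref{low}, the term $j=1$ is $kd_1b_k\le CkKb_k$. For the term $j=k$ we use \eqref{vel} with $\delta=1/B$, which gives
\[
d_kb_1\le b_k+CB^2\ell_k\le b_k+CB^4k^{-2}\Lambda^{k-2}.
\]
In the remaining terms both indices lie between $2$ and $k-1$. By \eqref{IH} and \eqref{conv}, their sum is at most
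\[
k\sum_{j=2}^{k-1}\frac{\Lambda^{j-3/2}\Lambda^{k-j-1/2}}{j^2(k-j+1)^2}\le Ck^{-1}\Lambda^{k-2}.
\]
Adding the three bounds gives the second inequality in \eqref{NL}.\qed

\section{Double exponential growth behind an obstacle}\label{sec_sharp}
We prove Theorem~\ref{T_sharp}. The expansion of the velocity and the shrinking trapezoid below are due to Kiselev and \v Sver\'ak~\cite{KS}. In their example the hyperbolic structure is maintained by vorticity that fills most of the domain. Here the vorticity may be washed out, and the through-flow maintains this structure instead.

\step1 We set up the symmetry.

\smallskip
Let $\ou=\nabla\phi$, where $\phi$ is harmonic with the prescribed Neumann data. It is analytic on $\oO$ and even in $x_1$. On $\Omega_+\coloneqq\Omega\cap\{0<x_1<\frac12\}$ we can write $\ou=\nabla^\perp\overline\psi$. The harmonic function $\overline\psi$ equals $0$ on $\{x_1=0\}$ and on the circle, and it equals $x_1$ on the rest of $\p\Omega_+$. Hence $\overline\psi>0$ in $\Omega_+$.

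Let $\theta>0$ be small; constants in Steps 1--3 do not depend on $\theta$ or $\omega_0$. Take $\omega_0\in C^M(\oO)$ odd in $x_1$, vanishing near $S=\{x_2=0\}$, and with $-\theta\le\omega_0\le0$ on $\Omega_+$. Set $u_0=\ou+\nabla^\perp\Delta_D^{-1}\omega_0$. By \eqref{vort}, all $\omega^{[j]}$ vanish near $S$, so these data are compatible with $\eta=0$.

By uniqueness, $u_1$ and $\omega$ remain odd in $x_1$. Thus no trajectory crosses $\{x_1=0\}$ or $\{x_1=\frac12\}$, and $-\theta\le\omega\le0$ on $\Omega_+$. Moreover, $u=\nabla^\perp(\overline\psi+\psi)$ there, where $\Delta\psi=\omega$ and $\psi|_{\p\Omega_+}=0$. In particular $|\psi|\le C\theta$.

\step2 We expand the velocity near the rear stagnation point $(0,\frac34)$.

\smallskip
Let $X=x_1+i(x_2-\frac34)$, and use the conformal coordinate $z=z_1+iz_2=X/(1-2iX)$. Near the stagnation point, $\Omega_+$ becomes a quarter disc $D_+=\{z_1,z_2>0,\ |z|<r_0\}$, and the circle becomes $\{z_2=0\}$. Put $g=|dX/dz|^2=1+O(|z|)$, and take $r_0$ so small that $\frac12\le g\le2$. Then $\Delta_z\psi=w\coloneqq g\omega$, and particles move according to $\dot z=g^{-1}\nabla_z^\perp(\overline\psi+\psi)$.

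We extend $\overline\psi$, $\psi$, and $w$ to $\{|z|<r_0\}$ as odd functions of both variables. Then $\overline\psi$ is a series in $\operatorname{Im}z^{2m}$, $m\ge1$. As it is positive on $D_+$, we have $\overline\psi=\kappa z_1z_2+O(|z|^4)$ with $\kappa>0$. The function $\psi$ differs from the Newtonian potential of $w$ by a harmonic function of size $O(\theta)$ that is odd in both variables. The gradient of this difference is $O(\theta|z|)$ for $|z|<r_0/2$. Since $w(-\zeta)=w(\zeta)$, the velocity $V$ of the Newtonian potential satisfies
\[
V_1-iV_2=\frac1{2\pi i}\int\frac{w(\zeta)}{z-\zeta}\,dA(\zeta)=\frac z{2\pi i}\int\frac{w(\zeta)}{z^2-\zeta^2}\,dA(\zeta).
\]
The function $(z^2-\zeta^2)^{-1}+\zeta^{-2}\mathbf 1_{|\zeta|>|z|}$ belongs to $L^1(\mathbb C)$, with norm independent of $z$ by scaling. Using the oddness of $w$ again, we get $V=I(|z|,t)(-z_1,z_2)+O(\theta|z|)$, where
\[
I(r,t)\coloneqq\frac4\pi\int_{D_+\cap\{|\zeta|>r\}}\frac{\zeta_1\zeta_2}{|\zeta|^4}|w|\,dA,\qquad 0\le-r\p_rI\le C\theta .
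\]
In particular $rI\le C\theta$. Hence, in the wedge $0\le z_2\le z_1\le\theta$,
\begin{equation}\label{hyp}
\bigl|\dot z-(\kappa+I(z_1,t))(-z_1,z_2)\bigr|\le C_0\theta z_1 .
\end{equation}
We take $\theta$ so small that $C_0\theta<\kappa$.

\step3 We follow a trapezoid.

\smallskip
Given $0<a(0)<b(0)\le\theta$, let
\[
\dot a=-a\bigl(\kappa+I(a,t)-2C_0\theta\bigr),\qquad\dot b=-b\bigl(\kappa+I(b,t)+2C_0\theta\bigr),
\]
and $\mathcal O(t)=\{a<z_1<b,\ 0<z_2<z_1\}$, as long as $a<b$. The bound on $r\p_rI$ keeps $a$ positive. Since the class is non-quasianalytic, we can choose $\omega_0$ as in Step~1 with $\omega_0\le-\theta/2$ on $\mathcal O(0)$.

By \eqref{hyp}, we have $\dot z_1<\dot a$ on the left side of $\mathcal O(t)$, $\dot z_1>\dot b$ on the right side, and $\dot z_2>\dot z_1$ on the diagonal. The bottom side lies on the obstacle. So no particle enters $\mathcal O(t)$, and $\omega\le-\theta/2$ on $\mathcal O(t)$.

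The trapezoid contains the sector $\{0<\arg z<\pi/4,\ \sqrt2a<|z|<b\}$. Thus $q=\log(b/a)$ satisfies
\[
\dot q=I(a,t)-I(b,t)-4C_0\theta\ge c_0\theta(q-q_0)
\]
for some constants $c_0,q_0>0$. Choose $a(0)$ so that $q(0)=q_0+1$. Then $q(t)\ge\ee^{c_0\theta t}$, so $a<b$ for all times and $a(t)\le\theta\exp(-\ee^{c_0\theta t})$. Since $\omega=0$ at $z=0$ and $\omega\le-\theta/2$ at $z=a(t)$, the theorem follows.\qed

\begin{Remark}\label{R_an}
For $\ou=0$ and $S=\emptyset$, the same growth occurs for the analytic datum $\omega_0=-\theta\tanh(m\sin2\pi x_1)$ with $m$ large; this is the scenario of \cite{KS}. Now $\kappa=0$, and Step~3 applies provided that $I(b(0),t)>C_0\theta$ for all $t$. The set $\Omega_+\cap\{\omega>-\theta/2\}$ has constant area $O(1/m)$. So the condition holds if we first take $b(0)$ small and then $m$ large. For large $m$ we also have $\omega_0\le-\theta/2$ on $\mathcal O(0)$.
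\end{Remark}

\section{The problem with only the normal velocity prescribed}\label{sec_class}
We prove Theorem~\ref{T_class}. By interpolation, a $C^M$ solution is continuous in time with values in every $C^k(\oO)$. By \eqref{leray} it is smooth on $Q_T$. Proposition~\ref{P_time} then shows that
\begin{equation}\label{joint}
u,\ \omega\in C^M(Q_T),\qquad\p_t^ju(0)=u^{[j]},\quad j\ge0 .
\end{equation}

We use the standard cutoff functions of \cite[Theorem~1.3.5]{H}. Let $\delta_1\ge\delta_2\ge\dots>0$ be summable, and let $1-\chi$ be the distribution function of the infinite convolution of the uniform densities on $[0,\delta_p]$. Then $\chi$ is smooth, and
\begin{equation}\label{cutoff}
\chi=1\text{ for }t\le0,\quad0\le\chi<1\text{ for }t>0,\quad\chi=0\text{ for }t\ge\sum_p\delta_p,\quad|\chi^{(l)}|\le\prod_{p\le l}\frac2{\delta_p}.
\end{equation}
The next lemma is a version with a parameter of the Borel theorem of Petzsche~\cite{P}. We use cutoffs that depend on the frequency, so that no further growth condition on $M$ is needed.

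\begin{Lemma}[Extension]\label{L_ext}
Assume \eqref{snq}, and let $\eta_j\in C^\infty(\T)$ satisfy $|\p^m\eta_j|\le A^{m+j+1}M_{m+j}$ for $m,j\ge0$. Then there is $\eta\in C^M(\T\times[0,\infty))$ with $\p_t^j\eta(\cdot,0)=\eta_j$ for all $j$.
\end{Lemma}

\begin{proof}
Multiplying all $\mu_k$ by a constant changes neither the class nor \eqref{snq}, and $\mu_k$ remains strictly increasing. By the last condition in \eqref{regular}, we may thus assume that the Fourier coefficients satisfy
\begin{equation}\label{four}
(1+\xi^2)|\xi|^m|\widehat\eta_j(\xi)|\le M_{m+j},\qquad j\ge1,\quad m\ge0,\quad\xi\in2\pi\mathbb Z .
\end{equation}
Let $E\ge1$ be a constant to be chosen. For given $j\ge1$ and $\xi$, put
\[
\nu=\max\{\mu_j,|\xi|/E\},\qquad n=\max\{p:\mu_p\le\nu\}\ge j,\qquad\Pi_l=\prod_{p\le l}\max\{\mu_p,\nu\}.
\]
Then
\begin{equation}\label{two}
(1+\xi^2)|\widehat\eta_j(\xi)|\le M_n(E\nu)^{j-n},\qquad M_n\nu^{-n}\Pi_k\le M_k,\quad k\ge0 .
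\end{equation}
The first inequality is \eqref{four} with $m=n-j$, since either $n=j$ or $|\xi|=E\nu$. The second is an equality for $k\ge n$. For $k<n$ it follows from $\mu_p\le\nu$ for $p\le n$.

Let $\chi_{j,\xi}$ be as in \eqref{cutoff} with $\delta_p=2/(E\max\{\mu_p,\nu\})$. By \eqref{snq} with $k=n+1$, it vanishes for $t\ge C_*n/(E\nu)$, where $C_*$ does not depend on $E$. For smaller $t\ge0$ we have $t^i/i!\le(E\nu)^{-i}\ee^{C_*n}$. The Leibniz rule therefore gives
\[
|\p_t^l(t^j\chi_{j,\xi}/j!)|\le(2E)^l\ee^{C_*n}(E\nu)^{-j}\Pi_l,\qquad t\ge0 .
\]
Define
\[
\eta=\eta_0+\sum_{j\ge1}\sum_\xi\widehat\eta_j(\xi)\,\ee^{i\xi x}\,\frac{t^j}{j!}\chi_{j,\xi}(t).
\]
We use $|\xi|\le E\nu$, $\nu^m\Pi_l\le\Pi_{m+l}$, and \eqref{two}. They show that any derivative of order $k$ of the $(j,\xi)$ term is at most $(1+\xi^2)^{-1}(\ee^{C_*}/E)^n(2E)^kM_k$. Take $E=2\ee^{C_*}$. Since $n\ge j$, these bounds add up to at most $C(2E)^kM_k$. Each $\chi_{j,\xi}-1$ vanishes to infinite order at $0$, so $\eta$ has the required derivatives.
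\end{proof}

The obstruction to existence comes from the following lemma. Its proof uses the method of Bang~\cite{B}; see also \cite[Section~5]{R}. For quasianalytic classes the conclusion is classical. Related non-extension results are in \cite{P,L,Th}.

\begin{Lemma}[Obstruction]\label{L_bang}
Suppose that some $h\in C^M([0,T])$ satisfies $h^{(k)}(0)\ge2^{-k}M_k$ for all $k\ge1$. Then the class is analytic or strongly non-quasianalytic.
\end{Lemma}

\begin{proof}
Assume that the class is not analytic, so that $\mu_n/n\to\infty$. Choose $A\ge1$ with $|h^{(k)}|\le A^kM_k$ for $k\ge1$. Let $t_k$ be the first zero of $h^{(k)}$, or $t_k=T$ if there is none. Since $h^{(k)}$ increases on $[0,t_{k+1}]$, we have $t_{k+1}\le t_k$. Let $m=2n+1$. In Taylor's formula of order $n$ for $h^{(n)}(t_m)$, all terms and the remainder are nonnegative. Hence
\[
A^nM_n\ge h^{(2n)}(0)\frac{t_m^n}{n!}\ge M_n\Bigl(\frac{\mu_nt_m}{4n}\Bigr)^n,
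\]
that is,
\begin{equation}\label{tm}
t_m\le4An/\mu_n .
\end{equation}
Take $n$ so large that the right side is less than $T$. Then $h^{(k)}(t_k)=0$ for all $k\ge m$.

The functions
\[
\beta_k(t)\coloneqq\max_{j\ge k}\frac{|h^{(j)}(t)|}{(2A)^jM_j}\le2^{-k}
\]
are continuous, and $\beta_k(t_k)=\beta_{k+1}(t_k)$ for $k\ge m$. Where $\beta_k>2^{-q}$, only the indices $j<q$ matter. On that set $\beta_k$ is therefore locally Lipschitz, with $|\beta_k'|\le2A\mu_q\beta_k$ almost everywhere.

Follow $\beta_m$ from $0$ to $t_m$, then $\beta_{m+1}$ from $t_m$ to $t_{m+1}$, and so on. This defines a continuous function along a path of length at most $2t_m$, and the function tends to $0$. Its initial value is at least $(4A)^{-m}\ge2^{-pm}$, where $p$ is a fixed integer with $2^p\ge4A$. For each $q>pm$, the length between the first visits to the levels $2^{1-q}$ and $2^{-q}$ is at least $(\log2)/(2A\mu_q)$. Hence $\sum_{q>pm}1/\mu_q\le6At_m$. With \eqref{tm}, this gives
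\[
\sum_{q\ge n}\frac1{\mu_q}\le(3p+24A^2)\frac n{\mu_n}
\]
for all large $n$, which implies \eqref{snq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_class}]
(i) Let the class be quasianalytic, and consider two $C^M$ solutions with the same $u_0$. By \eqref{joint}, their difference at a fixed $x$ belongs to $C^M([0,T])$ and vanishes to infinite order at $t=0$. By the Denjoy--Carleman theorem \cite[Theorem~1.3.8]{H}, it is zero.

Let the class be non-quasianalytic, and let $u$ be a $C^M$ solution. By \eqref{joint} and Lemma~\ref{L_iter}, $\eta=\omega|_S$ belongs to $C^M(S\times[0,T])$ and satisfies \eqref{compat}. Take $\chi$ from \eqref{cutoff} with $\delta_p=1/\mu_p$. Then $\eta+r(1-\chi(t))$ has the same two properties for every $r\in\R$. Theorem~\ref{T_main} gives a $C^M$ solution for each $r$, and their vorticities differ on $S$ at every $t>0$.

(ii) and (iii), sufficiency. By Borel's lemma, the $u^{[j]}$ are the time derivatives of a formal solution at $t=0$. Proposition~\ref{P_time} and Lemma~\ref{L_iter} give $|\cT^m\omega^{[j]}|\le A^{m+j+1}M_{m+j}$. In the analytic case, $\eta=\sum_j\omega^{[j]}t^j/j!$ is analytic on $S\times[0,T]$ for small $T$. Under \eqref{snq}, we parametrize each component of $S$ by the flow of $\cT$ and apply Lemma~\ref{L_ext} to $\eta_j=\omega^{[j]}|_S$. This gives $\eta\in C^M(S\times[0,\infty))$. In both cases \eqref{compat} holds, and Theorem~\ref{T_main} provides the solution.

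(ii) and (iii), necessity. For every $f\in C^\infty(\R)$, the shear flow
\begin{equation}\label{shear}
u=\Bigl(-\int_0^{x_2-t}f,\ 1\Bigr),\qquad\omega=f(x_2-t)
\end{equation}
solves \eqref{euler}--\eqref{bc} in the channel. For its initial datum we thus have $\omega^{[k]}=(-1)^kf^{(k)}(x_2)$. Let
\[
f(x)=\sum_{n\ge1}2^{-n}M_n\mu_n^{-n}\ee^{-\mu_nx},\qquad x\ge0,
\]
and extend $f$ smoothly to $\R$. Since $M_n\mu_n^{k-n}\le M_k$, we have $|f^{(k)}|\le M_k$ on $[0,\infty)$, so $u_0\in C^M(\oO)$. Keeping only the term $n=k$ gives $(-1)^kf^{(k)}(0)\ge2^{-k}M_k$. If this $u_0$ has a $C^M$ solution, then by \eqref{joint} its vorticity at $x=(0,0)$ satisfies the assumptions of Lemma~\ref{L_bang}. This proves (ii).

For (iii), it remains to exclude the analytic class. Take $f(x)=1/(1+x)$ in \eqref{shear}, for $t<1$. By (i), this is the only analytic solution with its initial datum. Its vorticity $(1+x_2-t)^{-1}$ blows up at $t=1$.
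\end{proof}

\end{document}
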